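\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defnstar}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\rN}{\mathfrak r^{(N)}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Ergodic decomposition of quasi-invariant measures]{Infinite random matrices and ergodic decomposition of quasi-invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu proved that, for real $s$, the ergodic components of the Hua-Pickrell measure $m^{(s)}$ have no Gaussian factor, and that their parameter $\gamma_1$ is a principal value of the asymptotic eigenvalues. We extend these conclusions to every unitarily invariant measure, finite or a $\sigma$-finite mixture of ergodic probabilities, whose null sets are preserved by one linear-fractional map. For this class we determine the asymptotic eigenvalues up to an optimal error. The counting function of their reciprocals is $r/\pi+\phi(r)+O(\log|r|)$ with $\phi'\in L^2(\R)$. Every such $\phi$ occurs, and the logarithm cannot be reduced. Far from the origin, the reciprocals always converge in law to the sine process. For the Hua-Pickrell measures, with any complex $s$, one can take $\phi=0$.
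\end{abstract}

\maketitle

\section{Introduction: main objects and results}

\subsection{Main objects}
This paper concerns unitarily invariant measures on infinite Hermitian matrices. Borodin and Olshanski \cite{BO} began the description of the ergodic components of the Hua-Pickrell measures, and Qiu \cite{Q} completed it for real $s$, using orthogonal polynomials and explicit kernels. We have two aims. The first is to show that the shape of the components is forced by a symmetry alone. The second is to find exactly how much freedom this symmetry leaves to the asymptotic eigenvalues.

\subsubsection{Invariant measures and spectral measures}
Let $H(N)$ and $H$ be the spaces of $N\times N$ and of infinite Hermitian matrices, and let $X_N$ be the upper left corner of $X\in H$. The group $U(\infty)$ acts on $H$ by conjugation. Let $\Omega$ be the set of $\omega=((x_\ell)_{\ell\in\Z^*},\gamma_1,\delta)$ with $\gamma_1\in\R$ and
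\[
x_1\ge x_2\ge\dots\ge0\ge\dots\ge x_{-2}\ge x_{-1},\qquad \gamma_2:=\delta-\sum x_\ell^2\ge0 .
\]
In the product topology the sets $\{|\gamma_1|+\delta\le R\}$ are compact, and the entire function
\[
E_\omega(z)=e^{-\gamma_1z-\gamma_2z^2/2}\prod_\ell(1-zx_\ell)e^{zx_\ell}
\]
depends continuously on $\omega$. Its zeros $y_\ell=1/x_\ell$ form a configuration $\cY=\cY(\omega)$, with counting function
\[
\cN(r)=\#(\cY\cap(0,r])\quad(r\ge0),\qquad \cN(r)=-\#(\cY\cap[r,0))\quad(r<0).
\]

The ergodic probability measures \cite{Pi,OV} are the laws $\eta_\omega$ of
\[
\gamma_1I+\sqrt{\gamma_2}\,G+\sum_\ell x_\ell(\xi_\ell\xi_\ell^*-I).
\]
Here $G$ is an infinite GUE matrix with $\E|G_{jk}|^2=1$, the $\xi_\ell$ are sequences of standard complex Gaussian variables, and all of these are independent. The measure $\eta_\omega$ is weakly continuous in $\omega$.

Define $\rN(X)\in\Omega$ as the point whose entire function is $\det(1-zX_N/N)$. We use two results from \cite{OV} and \cite[\S\S4--5]{BO}.
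\begin{itemize}
\item[(F1)] If $X^{(N)}\in H(N)$ and $\rN(X^{(N)})\to\omega$, then each fixed corner of a Haar conjugate of $X^{(N)}$ converges in law to the corresponding corner under $\eta_\omega$.
\item[(F2)] Every $U(\infty)$-invariant probability measure equals $\int\eta_\omega\,\M(d\omega)$ for a unique $\M$. Moreover, $\rN(X)\to\omega$ for $\eta_\omega$-almost every $X$.
\end{itemize}
By an \emph{invariant measure} we mean $m=\int\eta_\omega\,\M(d\omega)$ with $\M$ nonzero and $\sigma$-finite. We call $\M$ the \emph{spectral measure} of $m$. By (F2), we may regard $\omega$ as a function of $X$.

\subsubsection{Hua-Pickrell measures and the pivot}
Let $m^{(0,N)}$ be the measure on $H(N)$ that corresponds to Haar measure under the Cayley transform $U=(X+i)(X-i)^{-1}$. For $s\in\C$, the Hua-Pickrell measure $m^{(s)}$ has, for large $N$, the projections
\begin{equation}\label{HP}
m^{(s,N)}=\mathrm{const}\cdot|\det(1+iX)^{-s}|^2\,m^{(0,N)}.
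\end{equation}
It is finite exactly when $\Re s>-\frac12$. It is always an invariant measure in the above sense \cite{B1,B2}, and we write $\M^{(s)}$ for its spectral measure. Under $\M^{(0)}$, the configuration $\cY$ is the \emph{sine process}, with kernel $\sin(y-y')/\pi(y-y')$ \cite{BO}.

Separate the first row and column of $X$, and put $q_t=a\sin t+\cos t$ and
\[
X=\begin{pmatrix}a&v^*\\v&D\end{pmatrix},\qquad
\iota_tX=\frac1{q_t}\begin{pmatrix}a\cos t-\sin t&v^*\\v&q_tD-vv^*\sin t\end{pmatrix}.
\]
These maps commute with taking corners. In Cayley coordinates, $\iota_t$ is $U\mapsto J_tUJ_t$ with $J_t=\operatorname{diag}(e^{it},1,\dots,1)$. Together with the conjugations, they generate the action of $U(\infty)\times U(\infty)$ on virtual unitary matrices \cite{Ne,Ol}. Our hypothesis involves only the \emph{pivot} $\iota=\iota_{\pi/2}$,
\[
\iota X=\begin{pmatrix}-1/a&v^*/a\\v/a&D-vv^*/a\end{pmatrix}.
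\]

\begin{defnstar}
An invariant measure $m$ is \emph{quasi-invariant} if $m(X_{11}=0)=0$ and $\iota_*m\ll m$.
\end{defnstar}

Every $m^{(s)}$ is quasi-invariant. Indeed, $\det(1+i(\iota X)_N)=-\frac ia\det(1+iX_N)$. Hence the pivot multiplies the density in \eqref{HP} by $|a|^{2\Re s}e^{-\pi\Im s\operatorname{sgn}a}$, which does not depend on $N$.

\subsection{Formulation of the main results}
Let $\cH$ be the Cameron-Martin space of real, locally absolutely continuous functions $\phi$ on $\R$ with $\phi(0)=0$ and $\phi'\in L^2(\R)$. Its elements are $o(|r|^{1/2})$ at infinity.

\subsubsection{Quasi-invariant measures}

\begin{thm}\label{main}
Let $m$ be quasi-invariant. For $\M$-almost every $\omega$ we have $\gamma_2=0$, and there is $\phi\in\cH$, depending on $\omega$, such that
\begin{equation}\label{count}
\cN(r)=\frac r\pi+\phi(r)+O(\log|r|),\qquad|r|\to\infty,
\end{equation}
and, as $\varepsilon\to0$,
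\begin{equation}\label{pv}
\gamma_1-\sum_{|x_\ell|\ge\varepsilon}x_\ell=\int_{|y|>1/\varepsilon}\frac{\phi'(y)}y\,dy+O\Big(\varepsilon\log\frac1\varepsilon\Big)=o(\sqrt\varepsilon).
\end{equation}
In particular, no $x_\ell$ vanishes, and $\omega\mapsto\cY(\omega)$ is injective on a set of full measure.
\end{thm}

\begin{thm}\label{sine}
Let $m$ be quasi-invariant. Under any probability measure equivalent to $\M$, the translated configuration $\cY-T$ converges in law to the sine process as $|T|\to\infty$.
\end{thm}

Theorem \ref{main} has an exact converse.

\begin{thm}\label{converse}
For every $\phi\in\cH$ there is an invariant probability measure, quasi-invariant under all the maps $\iota_t$, for which $\cY$ is determinantal and \eqref{count}, \eqref{pv} hold almost surely with this $\phi$. Consequently, the bound $o(\sqrt\varepsilon)$ in \eqref{pv} cannot be replaced by $O(\varrho(\varepsilon))$ for any fixed function $\varrho(\varepsilon)=o(\sqrt\varepsilon)$.
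\end{thm}

Two of these measures are mutually singular whenever their functions $\phi$ do not agree up to $O(\log|r|)$.

\subsubsection{Hua-Pickrell measures}
These measures lie in the class of $\phi=0$, and they show that the logarithm is needed.

\begin{thm}\label{HPthm}
\textup{(1)} For every $s\in\C$, formulas \eqref{count} and \eqref{pv} hold $\M^{(s)}$-almost everywhere with $\phi=0$. For all large $c$, the measure $|E_\omega(-ic)^s|^2\,\M^{(s)}$ is finite, and under its normalization $\cY$ is determinantal.

\textup{(2)} For $s=0$, almost surely there is no $\phi\in\cH$ for which \eqref{count} holds with error $o(\log|r|)$.
\end{thm}

Here $\log E_\omega$ is the branch on the lower half-plane that vanishes at $0$. We do not classify the quasi-invariant measures themselves. The determinantal kernels above are obtained as limits, not in closed form.

\subsubsection{Earlier work}
Qiu \cite{Q} proved that $\gamma_2=0$ for $\Re s>-\frac12$ and for all real $s$. For real $s$ he obtained $\gamma_1$ as a principal value along $\varepsilon=n^{-2}$, with a smooth cutoff in the infinite case, and he identified $\M^{(s)}$ as an explicit finite or infinite determinantal measure. The principal value formula for complex $s$ is recorded as expected in \cite{A}. Principal value products for the $\beta$-analogues with positive parameter are proved in \cite{AN}, building on \cite{LV}. All these results use the explicit densities.

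Bourgade and Huang \cite{BH} and Riabov \cite{R} characterize the sine and Hua-Pickrell processes by loop equations, which are identities between moments. Our hypothesis concerns null sets only.

Several ingredients below have earlier sources. The effect of a reflection on the spectrum, through a Stieltjes transform with random weights, underlies the bead chain of Najnudel and Vir\'ag \cite{NV}. Gaussian limits of eigenvectors for virtual isometries appear in \cite{MNN}, and limits of the polynomials $\det(1-zX_N/N)$ are studied in \cite{A}. The statistic in Section 3 is modelled on the classical proof of Cameron-Martin singularity, and \eqref{pleijel} is a form of Pleijel's inequality \cite{Pl}. In Section 5 we use the Borodin-Okounkov formula in the manner of \cite{LOS,JL}, together with Cruzeiro's idea \cite{Cr} that exponential moments of a divergence imply quasi-invariance.

\section{The Weyl function of an invariant random matrix}

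Put
\[
F(z)=-\frac{E_\omega'(z)}{E_\omega(z)}=\gamma_1+\gamma_2z+\sum_\ell\Big(\frac{x_\ell}{1-zx_\ell}-x_\ell\Big).
\]

\begin{lem}\label{weyl}
Let $\omega\ne0$. For $\eta_\omega$-almost every $X$, the entrywise limit
\[
\Phi_X(z)=\lim_{N\to\infty}X_N(1-zX_N/N)^{-1}
\]
exists locally uniformly on $\C\setminus\cY$. As a process in $z$, it has the law of
\begin{equation}\label{series}
F(z)I+\sqrt{\gamma_2}\,G+\sum_\ell\frac{x_\ell}{1-zx_\ell}(\xi_\ell\xi_\ell^*-I).
\end{equation}
The entry $f=(\Phi_X)_{11}$ has no zeros and satisfies $\Im f\ge0$ in the upper half-plane $\C_+$.
\end{lem}

\begin{proof}
Almost surely $a\ne0$. The block $D$ has law $\eta_\omega$, and $D^\sharp=D-vv^*/a$ has an invariant law. By (F2), $D^\sharp$ has a limit point $\omega^\sharp\in\Omega$. Truncating $v$ to length $N-1$, we get from the rank-one determinant formula
\[
f_N(z):=a+v^*(N/z-D_{N-1})^{-1}v=a\,\frac{\det(1-zD^\sharp_{N-1}/N)}{\det(1-zD_{N-1}/N)}\longrightarrow a\,\frac{E_{\omega^\sharp}(z)}{E_\omega(z)}.
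\]
The $(1,1)$ entry of $X_N(1-zX_N/N)^{-1}$ is $f_N/(1-zf_N/N)$, so
\begin{equation}\label{ratio}
f=aE_{\omega^\sharp}/E_\omega .
\end{equation}
Since $\Im f_N\ge0$ in $\C_+$, the assertions about $f$ follow. The other entries converge by conjugation and polarization.

To find the law, let $x_{j,N}$ be the eigenvalues of $X_N/N$. The eigenvector matrix may be taken Haar distributed and independent of them. Its first $n$ rows can be realized as $(\Xi\Xi^*)^{-1/2}\Xi$, where $\Xi$ is an $n\times N$ Gaussian matrix with columns $\xi_j$, and $\Xi\Xi^*/N\to I$. Up to factors tending to $I$, the $n\times n$ corner is therefore
\[
\sum_j\frac{x_{j,N}}{1-zx_{j,N}}\,I+\sum_j\frac{x_{j,N}}{1-zx_{j,N}}(\xi_j\xi_j^*-I).
\]
The first sum tends to $F(z)I$. In the second, keep the $L$ largest and the $L$ smallest eigenvalues, and replace the remaining coefficients by $x_{j,N}$. The error is $O(L^{-1/2})$ in $L^2$. As $N\to\infty$ and then $L\to\infty$, the Lindeberg theorem shows that these remaining terms converge in law to $\sqrt{\gamma_2}\,G$.
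\end{proof}

For any quantity $Z=Z(X)$ we write $Z^\sharp=Z(\iota X)$. We extend $\iota$ to non-Hermitian matrices by the same formula, with $v^*$ replaced by the rest of the first row.

\begin{lem}\label{transform}
If $m$ is quasi-invariant, then $\Phi_{\iota X}=\iota\Phi_X$ almost everywhere. Moreover,
\begin{equation}\label{rules}
f^\sharp=-1/f,\qquad F^\sharp=F-f'/f .
\end{equation}
\end{lem}

\begin{proof}
For $z\notin\R$, define an $n\times n$ matrix $C_N$ by declaring that $C_N\xi=\zeta$ if $X_N(\xi,\xi')=(\zeta,N\xi'/z)$ for some $\xi'$. By the Schur complement formula, the $n\times n$ corner of $X_N(1-zX_N/N)^{-1}$ is $C_N(1-zC_N/N)^{-1}$. Thus $C_N$ tends to the corner of $\Phi_X(z)$.

On the graph $\{(\xi,\zeta)\}$ of a matrix, the pivot replaces $(\xi_1,\zeta_1)$ by $(\zeta_1,-\xi_1)$ and fixes the other coordinates. It therefore commutes with $X_N\mapsto C_N$. This gives the first assertion, and with it $f^\sharp=-1/f$. The lower block of $\iota X$ is $D^\sharp$, so $\iota X$ has parameter $\omega^\sharp$. The last identity now follows from \eqref{ratio}.
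\end{proof}

\begin{lem}\label{tight}
Consider a sequence of invariant probability measures on $H$, or of unitarily invariant probability measures on $H(N)$ with $N\to\infty$. In the second case read $\rN(X)$ for $\omega$. Suppose that the laws of $X_{11}$ are tight. Then along a subsequence, and for every $n$, the pair $(\omega,X_n)$ converges in law to the same pair under some invariant probability measure.
\end{lem}

\begin{proof}
Under $\eta_\omega$, the entry $X_{11}$ has mean $\gamma_1$ and variance $\delta$. Its characteristic function $1/E_\omega(it)$ has modulus at most $(1+\delta t^2)^{-1/2}$. So tightness of $X_{11}$ implies tightness of $\delta$, and then of $\gamma_1$.

In the second case, multiply $X_{11}$ by the average of $N$ standard exponential variables, independent of $X$. Given $\rN(X)=\omega$, the product is distributed as $X_{11}$ under $\eta_\omega$, so the same argument applies. We conclude by the continuity of $\eta_\omega$, or by (F1).
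\end{proof}

\section{The counting function}

In this section we prove Theorem \ref{main}. Replacing $\M$ by an equivalent measure, we assume that $m$ is a probability. Put $h=f-F$. By Lemma \ref{weyl}, given $\omega$, the function $h$ has the law of
\begin{equation}\label{noise}
\sqrt{\gamma_2}\,G_{11}+\sum_\ell\frac{w_\ell-1}{y_\ell-z},
\end{equation}
where the $w_\ell$ are independent standard exponential variables. Its variance is $\Im F(z)/\Im z$. The proof exploits the fact that both $h$ and $h^\sharp$ must look like such noise, while $(F+h)(F^\sharp+h^\sharp)=-1$.

\subsection{A tree of intervals}
Let $\cQ$ be the family of dyadic intervals $Q$ whose length satisfies
\[
|Q|\ge L_Q:=\log(e+\sup_{r\in Q}|r|).
\]
Write $Q^j$ for the $j$-th ancestor of $Q$, so that $Q^0=Q$, and put $\vartheta_Q=(L_Q/|Q|)^{1/2}\le1$. Since $L_{Q^j}\le(j+1)L_Q$, the family contains the ancestors of its members, and
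\begin{equation}\label{geom}
\sum_{j\ge0}\vartheta_{Q^j}\le C.
\end{equation}

Let $z_Q$ be the point at height $|Q|$ above the midpoint of $Q$. Let $T_Q$ be the hyperbolic disc about $z_Q$, of a fixed radius, large enough to contain a neighbourhood of the closure of $3Q\times[|Q|,2|Q|]$. Let $T_Q^*$ be the concentric disc whose radius is larger by one. These discs have bounded overlap. With $dA$ denoting area, set
\[
\langle g_1,g_2\rangle_Q=|Q|^2\int_{T_Q}g_1\overline{g_2}\,dA,\qquad \kappa_Q=\|F'\|_Q .
\]
Cauchy's estimate gives $\|g'\|_Q\le C|Q|\sup_{T_Q^*}|g|$ for holomorphic $g$.

Call $Q$ \emph{central} if $0$ is one of its endpoints. Given $K>0$, define weights recursively by
\[
\rho_Q=1\quad\text{if $Q$ is central},\qquad \rho_Q=\min\big(1,\rho_{Q^1}e^{\kappa_Q-K}\big)\quad\text{otherwise}.
\]

\begin{lem}\label{apriori}
Almost surely there is $M<\infty$ such that, for all $Q\in\cQ$,
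\begin{equation}\label{Mbound}
|h|+|h^\sharp|+|F-i|+|F^\sharp-i|\le M\vartheta_Q\quad\text{on }T_Q^*.
\end{equation}
\end{lem}

\begin{lem}\label{energy}
Almost surely there is $K$ such that $\sum_{Q\in\cQ}\rho_Q\kappa_Q^2/|Q|<\infty$.
\end{lem}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{apriori}, $F(it)\to i$ as $t\to\infty$. Since $\Im F(it)\ge\gamma_2t$, we get $\gamma_2=0$ and $F'(z)=\sum(y_\ell-z)^{-2}$.

\emph{Smoothing the counting function.} Let $\Lambda$ be the primitive of $(F-i)/\pi$ in $\C_+$ with $\Lambda(0)=0$, and put
\[
u(r,t)=\Im\big[\Lambda(r+it)-it\Lambda'(r+it)\big].
\]
For $r\notin\cY$ we have $u(r,0+)=\cN(r)-r/\pi$. Also $\partial_tu=\frac t\pi\Im F'(r+it)$. The elementary bound
\[
\int_0^t\tau\,|\Im(y-i\tau)^{-2}|\,d\tau\le\frac{Ct^2}{y^2+t^2}
\]
gives
\begin{equation}\label{pleijel}
|\cN(r)-r/\pi-u(r,t)|\le Ct\,\Im F(r+it).
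\end{equation}

Let $2^{k(r)}$ be the length of the smallest member of $\cQ$ containing $r$. This length is $O(\log|r|)$. Put $d_k(r)=u(r,2^k)-u(r,2^{k+1})$. By \eqref{Mbound}, $u(r,t)-u(0,t)\to0$ as $t\to\infty$. Applying \eqref{pleijel} with $t=2^{k(r)}$ and telescoping, we obtain
\begin{equation}\label{telescope}
\cN(r)-\frac r\pi=\sum_{k\ge1}\big(\mathbf 1_{k\ge k(r)}d_k(r)-d_k(0)\big)+O(\log|r|).
\end{equation}
For $Q\in\cQ$ with $|Q|=2^k$, Cauchy's estimates give
\[
|d_k^{(j)}|\le C2^{-jk}\kappa_Q\ \text{ on }3Q\quad(j=0,1,2),\qquad \kappa_Q\le CM2^k.
\]

\emph{Construction of $\phi$.} Take $K$ from Lemma \ref{energy}, and call $Q$ \emph{saturated} if $\rho_Q=1$. Choose smooth functions $0\le\chi_k\le1$, equal to $1$ on the saturated intervals of length $2^k$, supported in the union of their triples, and with $|\chi_k^{(j)}|\le C2^{-jk}$ for $j\le2$. Put $g_k=\chi_kd_k$, and let $B_k$ be the sum of $\kappa_Q^2/|Q|$ over these intervals. Then $\sum B_k<\infty$ and
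\[
\|g_k^{(j)}\|_2^2\le C4^{k(1-j)}B_k\qquad(j=0,1,2).
\]
For $k\le l$ it follows that
\[
\Big|\int g_k'g_l'\Big|=\Big|\int g_kg_l''\Big|\le C2^{k-l}\sqrt{B_kB_l}.
\]
Hence $\sum g_k'$ converges in $L^2$, and $\phi=\sum_k(g_k-g_k(0))$ belongs to $\cH$.

Central intervals are saturated, so $g_k(0)=d_k(0)$. We compare $\phi(r)$ with the sum in \eqref{telescope}. The terms with $k<k(r)$ differ by at most $CM2^k$ each, hence by $O(\log|r|)$ in total. For $k\ge k(r)$, let $Q\ni r$ have length $2^k$. The terms agree if $Q$ is saturated. Otherwise they differ by at most $C\kappa_Q$, and
\[
\kappa_Q=K+\log\rho_Q-\log\rho_{Q^1}.
\]
Each maximal run of unsaturated intervals containing $r$ lies directly below a saturated interval. By telescoping, the sum of $\kappa_Q$ over the run is at most $K$ times its length. Only $O(\log|r|)$ members of $\cQ$ containing $r$ are non-central. This proves \eqref{count} for $r\notin\cY$, and then for all $r$ by one-sided continuity.

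\emph{The parameter $\gamma_1$.} The function $\Delta(r)=\cN(r)+\cN(-r)$ vanishes near $0$ and is $O(\sqrt r)$. Since $\Re F(it)\to0$, integration by parts and dominated convergence give
\[
\gamma_1=\lim_{t\to\infty}\int_0^\infty\frac{t^2\,d\Delta(r)}{r(r^2+t^2)}=\int_0^\infty\frac{\Delta(r)}{r^2}\,dr .
\]
With $R=1/\varepsilon$, it follows that
\[
\gamma_1-\sum_{|x_\ell|\ge\varepsilon}x_\ell=\int_R^\infty\frac{\Delta(r)-\Delta(R)}{r^2}\,dr .
\]
Substituting \eqref{count} and integrating by parts gives the first equality in \eqref{pv}. The second follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of Lemma \ref{apriori}}
Put $p=f-i$ and $b=|h|+|h^\sharp|+1/\Im z$. The Schwarz-Pick inequality $|f'|\le\Im f/\Im z$ and \eqref{rules} give $|F-F^\sharp|\le1/\Im z$. Hence $|f-f^\sharp|\le b$. On the other hand,
\[
f-f^\sharp=\frac{(f-i)(f+i)}f,\qquad |f+i|\ge|f|,
\]
so $|p|\le b$. The same argument applies to $p^\sharp$. Using $ff^\sharp=-1$ once more, we have
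\begin{equation}\label{algebra}
|p|,\,|p^\sharp|\le b,\qquad |F-i|,\,|F^\sharp-i|\le2b,\qquad p+p^\sharp=ipp^\sharp .
\end{equation}

The coefficients in \eqref{noise} are bounded by $1/\Im z$. Bernstein's inequality therefore gives, for $q\ge2$,
\[
\|h(z)\|_{L^q(\eta_\omega)}\le C\big(\sqrt{q\,\Im F(z)/\Im z}+q/\Im z\big).
\]
The sub-mean value property of $|h|^q$ and Harnack's inequality for $\Im F$, both on a slightly larger disc, yield
\begin{equation}\label{moments}
\Big\|\sup_{T_Q^*}|h|\Big\|_{L^q(\eta_\omega)}\le C\Big(\sqrt{q\,\Im F(z_Q)/|Q|}+q/|Q|\Big).
\end{equation}
Take $q=4L_Q$ and note that $\sum_{Q\in\cQ}e^{-4L_Q}<\infty$. By Markov's inequality and the Borel-Cantelli lemma, there is almost surely $M_0<\infty$ such that
\[
\sup_{T_Q^*}|h|\le M_0\vartheta_Q\big(1+|F(z_Q)|^{1/2}\big)\qquad(Q\in\cQ).
\]
By quasi-invariance, the same statement holds for $h^\sharp$ and $F^\sharp$, and we have $|F^\sharp(z_Q)|\le|F(z_Q)|+1$. Now \eqref{algebra} gives
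\[
|F(z_Q)-i|\le M_1\big(1+|F(z_Q)|^{1/2}\big)
\]
with $M_1$ independent of $Q$. So the numbers $F(z_Q)$ are bounded. Hence $b\le M_2\vartheta_Q$ on $T_Q^*$, and \eqref{algebra} gives \eqref{Mbound}. \qed

\subsection{Proof of Lemma \ref{energy}}
Let $R\ge2$ be a power of $2$, and put $\nu_Q=1+|Q|^{1/2}\sup_{T_Q^*}|h|$. With sums over $Q\in\cQ$ contained in $[-R,R]$, define
\begin{align*}
A&=\sum_Q\frac{\rho_Q}{|Q|},&B&=\sum_Q\frac{\rho_Q}{|Q|}\kappa_Q^2,\\
S&=\sum_Q\frac{\rho_Q}{|Q|}\langle h',F'\rangle_Q,&Z&=\sum_Q\frac{\rho_Q}{|Q|}\sum_{j\ge0}2^{-j/2}\nu_{Q^j}^4 .
\end{align*}
The numbers $A$ and $B$ depend on $X$ only through $\omega$.

\begin{lem}\label{variance}
Suppose that $|F-i|\le M\vartheta_Q$ on every $T_Q^*$. Then, under $\eta_\omega$,
\[
\E|S|^2\le C_MB,\qquad \E Z\le C_MA,
\]
where $C_M$ depends only on $M$.
\end{lem}

\begin{proof}
The second bound follows from \eqref{moments} with $q=4$. For the first, note that the hypothesis forces $\gamma_2=0$. Write $S=\int\psi h'\,dA$ with $\psi=\overline{F'}\sum_Q\rho_Q|Q|\mathbf 1_{T_Q}$. By bounded overlap and $\rho_Q\le1$,
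\[
\int|\psi|^2(\Im z)^{-1}dA\le CB.
\]

The function $\Psi(z)=\int\overline{\psi(w)}\,(z-\bar w)^{-2}dA(w)$ belongs to the Hardy space $H^2(\C_+)$. For $g$ in this space, Cauchy's formula gives $\int_\R g\overline\Psi=2\pi i\int\psi g'\,dA$. The Littlewood-Paley identity
\[
\int|g'|^2\,\Im z\,dA=\tfrac14\|g\|_{L^2(\R)}^2
\]
then implies $\|\Psi\|_{L^2(\R)}^2\le CB$.

Next, differentiate the identity
\[
\sum_\ell\frac1{(y_\ell-z)(y_\ell-\bar w)}=\frac{F(z)}{z-\bar w}+\overline{\Big(\frac{F(w)}{w-\bar z}\Big)}
\]
in $z$ and in $\bar w$, and integrate against $\psi(z)\overline{\psi(w)}$. By \eqref{noise}, the result is
\[
\E|S|^2=2\Re\int\psi\,(F\Psi)'\,dA .
\]
By Cauchy-Schwarz, it suffices to prove that
\[
\int_{\bigcup T_Q}\big(|F\Psi'|^2+|F'\Psi|^2\big)\Im z\,dA\le C_M\|\Psi\|_{L^2(\R)}^2 .
\]
For the first term, use the boundedness of $F$ and the Littlewood-Paley identity. For the second, observe that the measure $|F'|^2\Im z\,dA$ gives $T_Q$ mass at most $C_M\vartheta_Q^2|Q|$. By \eqref{geom}, $\sum_{Q\subset I}\vartheta_Q^2|Q|\le C|I|$ for every interval $I$. Thus its restriction to $\bigcup T_Q$ is a Carleson measure with constant $C_M$, and Carleson's embedding theorem \cite[Ch.~II]{G} applies.
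\end{proof}

We now prove Lemma \ref{energy} in three steps.

\emph{The first step: the use of quasi-invariance.} Fix $\varepsilon>0$. Choose $M$ so that \eqref{Mbound} holds with probability greater than $1-\varepsilon$. For $\lambda\ge1$, let $\mathcal B$ be the event that $F$ satisfies the hypothesis of Lemma \ref{variance} and that $|S|>\lambda\sqrt B$ or $Z>\lambda A$. Then $m(\mathcal B)\le2C_M/\lambda$.

Since $\iota_*m\ll m$, we can choose $\lambda$, independently of $K$ and $R$, so that $m(\mathcal B)+m(\iota^{-1}\mathcal B)<\varepsilon$. With probability at least $1-2\varepsilon$, we then have \eqref{Mbound} together with
\begin{equation}\label{good}
|S|\le\lambda\sqrt B,\quad |S^\sharp|\le\lambda\sqrt{B^\sharp},\quad Z\le\lambda A,\quad Z^\sharp\le\lambda A^\sharp .
\end{equation}
We work on this event. Constants may depend on $M$ and $\lambda$, but not on $K$ or $R$.

\emph{The second step: $B\le C_*(1+A)$.} Put
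\[
\epsilon_Q=\nu_Q+\nu_Q^\sharp,\qquad \tau_Q=\sum_{j\ge0}2^{-j/2}\epsilon_{Q^j},
\]
so that $1\le\epsilon_Q\le\tau_Q$. By \eqref{Mbound} and \eqref{geom}, $\tau_Q\le C|Q|^{1/2}$. On $T_Q^*$ we have $b\le C\epsilon_Q|Q|^{-1/2}$ and $|f^\sharp|\le C$. By \eqref{rules} and \eqref{algebra},
\[
F-F^\sharp=-f^\sharp p',\qquad 2F+h+h^\sharp=2i+ipp^\sharp+(F-F^\sharp).
\]
Cauchy's estimates therefore give
\begin{equation}\label{three}
\begin{gathered}
\|F'-(F^\sharp)'\|_Q\le C\epsilon_Q|Q|^{-1/2},\qquad \|(h^\sharp)'\|_Q\le C\epsilon_Q|Q|^{1/2},\\
\|2F'+h'+(h^\sharp)'\|_Q\le C\epsilon_Q^2 .
\end{gathered}
\end{equation}
The recursion for $\log\rho_Q$ is $1$-Lipschitz in $\log\rho_{Q^1}+\kappa_Q$. Hence
\[
|\log\rho_Q-\log\rho_Q^\sharp|\le\sum_{j\ge0}|\kappa_{Q^j}-\kappa_{Q^j}^\sharp|\le C\tau_Q|Q|^{-1/2}\le C.
\]
So $\rho_Q$ and $\rho_Q^\sharp$ are comparable, and $|\rho_Q-\rho_Q^\sharp|\le C\rho_Q\tau_Q|Q|^{-1/2}$. In particular, $A^\sharp\le CA$ and $B^\sharp\le C(A+B)$.

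Pair $2F'+h'+(h^\sharp)'$ with $\rho_QF'$. In the term containing $h^\sharp$, replace $\rho_QF'$ by $\rho_Q^\sharp(F^\sharp)'$. By \eqref{three} and the bounds on the weights,
\begin{align*}
\big|2\rho_Q\kappa_Q^2+\rho_Q\langle h',F'\rangle_Q+\rho_Q^\sharp\langle(h^\sharp)',(F^\sharp)'\rangle_Q\big|
&\le C\rho_Q\tau_Q^2(1+\kappa_Q)\\
&\le\rho_Q(\kappa_Q^2+C\tau_Q^4).
\end{align*}
By Jensen's inequality, $\tau_Q^4\le C\sum_j2^{-j/2}\big(\nu_{Q^j}^4+(\nu_{Q^j}^\sharp)^4\big)$. Dividing by $|Q|$, summing, and using \eqref{good}, we find
\[
B\le|S|+|S^\sharp|+C(Z+Z^\sharp)\le C\big(\sqrt{A+B}+A\big).
\]
This gives $B\le C_*(1+A)$.

\emph{The third step: the choice of $K$.} Put $K_0=2\sqrt{C_*}$ and $K=K_0+\log8$. We split the sum $A$ into three parts. The central intervals contribute at most $2$. The intervals with $\kappa_Q>K_0$ contribute at most $B/K_0^2$. Every other interval satisfies
\[
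\frac{\rho_Q}{|Q|}\le\frac14\,\frac{\rho_{Q^1}}{|Q^1|},
\]
and its parent lies in $[-R,R]$. Since each parent has at most two children, these intervals contribute at most $A/2$. Thus $A\le4+B/(2C_*)$, and the second step gives $B\le10C_*$.

For every $R$, this bound holds with probability at least $1-2\varepsilon$. Since $B$ increases with $R$, the full series converges with probability at least $1-2\varepsilon$. As $\varepsilon$ is arbitrary, the lemma follows. \qed

\section{The sine process at infinity}

\begin{proof}[Proof of Theorem \ref{sine}]
We may assume that $m$ is a probability. Only countably many $T$ belong to $\cY$ with positive probability. We may exclude them, since the conclusion is unaffected by changing $T$ by $o(1)$.

Put $X^T=\Phi_X(T)\in H$. We know that $\gamma_2=0$. By \eqref{series}, given $\omega$, the matrix $X^T$ has an ergodic law $\eta_{\omega^T}$ with $\cY(\omega^T)=\cY(\omega)-T$. By Lemma \ref{transform}, $(\iota X)^T=\iota(X^T)$.

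Take a sequence $|T|\to\infty$. Pass to a subsequence along which, for every $n$, the Cayley transform of $(X^T)_n$ converges in law to a measure $P_n$ on $U(n)$. Each $P_n$ is invariant under conjugation.

\emph{The first step: $\iota_*P_n$ is also invariant under conjugation.} Let $g=d\iota_*m/dm$, and let $\psi$ be a continuous function of the Cayley transform of the $n\times n$ corner. Then
\[
\E\,\psi(\iota(X^T))=\E[\psi(X^T)g(X)].
\]
Realize $X$ and $X^T$ jointly as the values of \eqref{series} at $0$ and at $T$. In $L^1$, the density $g$ is the limit of its conditional expectations given $\omega$ and $(\xi_\ell)_{|\ell|\le L}$.

For fixed $L$, deleting the terms with $|\ell|\le L$ changes $(X^T)_n$ by a quantity that tends to $0$ almost surely. What remains is independent of these $\xi_\ell$ given $\omega$. Since the Cayley transform is Lipschitz, it follows that
\[
\E[\psi(X^T)g]-\E\big[\psi(X^T)\,\E(g\mid\omega)\big]\longrightarrow0 .
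\]
The second expectation does not change when $\psi$ is composed with a conjugation. This proves the claim.

\emph{The second step: $P_n$ is invariant under left multiplication by $SU(n)$.} Put $J=J_{\pi/2}$ and $\sigma=J^2$. The pivot acts by $U\mapsto J^{-1}(\sigma U)J$. Hence both $P_n$ and its left translate $\sigma P_n$ are invariant under conjugation. This means that $k\sigma k^{-1}P_n=\sigma P_n$ for all $k\in U(n)$.

The left stabilizer of $P_n$ is thus a normal subgroup of $U(n)$ containing every $\sigma k\sigma k^{-1}$. For $n\ge2$ it contains non-central elements of $SU(n)$, and therefore all of $SU(n)$.

\emph{The third step: $P_n$ is Haar measure.} For $n\ge2$, the second step shows that $P_n$ gives no mass to matrices with eigenvalue $1$. So $X^T$ converges in law in $H$. Let $U_n$, with law $P_n$, be the Cayley transform of the $n\times n$ corner of the limit, and let $\zeta$ be the last diagonal entry of $U_{n+1}$. By Cramer's rule,
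\[
\det U_n=-\frac{1-\bar\zeta}{1-\zeta}\,\det U_{n+1}.
\]
By $SU(n+1)$-invariance, $\zeta$ is independent of $\det U_{n+1}$ and is distributed as a coordinate of a uniform unit vector in $\C^{n+1}$. For a fixed integer $k\ne0$, we have $\E e^{-2ik\arg(1-\zeta)}=1-k^2/n+o(1/n)$. Hence
\[
|\E(\det U_n)^k|=\big(1-k^2/n+o(1/n)\big)\,|\E(\det U_{n+1})^k| .
\]
Iterating gives $\E(\det U_n)^k=0$. So $\det U_n$ is uniform, and $P_n$ is Haar measure.

We have shown that the law of $X^T$ converges to $m^{(0)}$. By Lemma \ref{tight} and the uniqueness in (F2), the law of $\omega^T$ converges to $\M^{(0)}$. For $W\in C_c(\R)$, the function $\sum W(y_\ell)$ is continuous on $\Omega$. The theorem follows.
\end{proof}

\section{Measures with a prescribed counting function}

\subsection{Approximation on the circle}
Let $\T_N=\R/\pi N\Z$, with Lebesgue measure. Write the eigenvalues of the Cayley transform of $X\in H(N)$ as $e^{2i\theta_j/N}$, with $\theta_j\in\T_N$. For a smooth real function $W=\sum\widehat W_ke^{2iky/N}$ on $\T_N$, let $\widetilde W$ be its conjugate function, and put
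\[
\Sigma(W)=\sum_jW(\theta_j),\qquad \mathcal E(W)=\sum_{k\ge1}k|\widehat W_k|^2\le C\|W\|_2\|W'\|_2 .
\]

\begin{prop}\label{construct}
There is $c_0>0$ with the following property. Let $\phi_N$ be smooth real functions on $\T_N$ such that $\|\phi_N'\|_2+\|\phi_N''\|_2\le c_0$ and $\phi_N'\to\phi'$ locally uniformly, where $\phi\in\cH$. Let $V_N$ be real with $\widetilde V_N'=2\pi\phi_N'$, and let $\mu_N$ be the probability measure proportional to $e^{\Sigma(V_N)}m^{(0,N)}$.

Then along a subsequence, and for every $n$, the pair $(\rN(X),X_n)$ converges in law to $(\omega,X_n)$ under an invariant probability measure $m$ such that:
\begin{itemize}
\item[(a)] $m$ is quasi-invariant under every $\iota_t$;
\item[(b)] formula \eqref{count} holds almost surely with the given $\phi$;
\item[(c)] $\cY$ is determinantal.
\end{itemize}
\end{prop}

We write $V=V_N$ and $\mu=\mu_N$. Conjugation preserves the $L^2$ norms of derivatives, and $\|g\|_\infty^2\le2\|g\|_2\|g'\|_2$ when $g$ has mean zero. So for small $c_0$ we have $|V'|\le\frac12$ and $|\phi_N'|\le\frac12$.

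\begin{lem}\label{laplace}
For small $c_0$ and every smooth real $W$ on $\T_N$,
\[
\E_\mu e^{\Sigma(W)}\le2\exp\Big(\int W\,\Big(\frac1\pi+\phi_N'\Big)dy+\mathcal E(W)\Big).
\]
\end{lem}

\begin{proof}
For a smooth real $W$, the Borodin-Okounkov formula \cite{BOk,BW} reads
\[
\int e^{\Sigma(W)}dm^{(0,N)}=\exp\Big(\frac1\pi\int W\,dy+\mathcal E(W)\Big)\det(1-\Gamma\Gamma^*),
\]
where $\Gamma=(\widehat g_{j+k+1})_{j\ge N,\,k\ge0}$ and $g=e^{-i\widetilde W}$. Since $|g|=1$, the Hankel operator $\Gamma$ is a contraction. The determinant therefore lies between $1-\operatorname{tr}\Gamma\Gamma^*$ and $1$. Furthermore,
\[
\operatorname{tr}\Gamma\Gamma^*=\sum_{k>N}(k-N)|\widehat g_k|^2\le\frac1{4N}\sum_kk^2|\widehat g_k|^2=\frac{\|W'\|_2^2}{16\pi}.
\]
Apply the upper bound to $V+W$. Apply the lower bound to $V$, for which the determinant is at least $\frac12$. It remains to note that $\mathcal E(V+W)=\mathcal E(V)+\mathcal E(W)+\int W\phi_N'\,dy$.
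\end{proof}

\begin{proof}[Proof of Proposition \ref{construct}]
(a) The derivative of $\Sigma(V)$ along the flow $\iota_t$ is
\[
\mathcal S=\sum_jN|u_{1j}|^2\,V'(\theta_j),
\]
where $u_{1j}$ is the first coordinate of the $j$-th unit eigenvector. Under $\mu$, the vector $(|u_{1j}|^2)_j$ is independent of the eigenvalues. It has the law of $(w_j/\sum_kw_k)_j$, with independent standard exponential variables $w_j$. The conditional expectation of $w_j$ given this vector is $Nw_j/\sum_kw_k$. Jensen's inequality thus gives
\[
\E_\mu e^{\pm\mathcal S}\le\E_\mu e^{\Sigma(W)},\qquad W=-\log(1\mp V')=\pm V'+O(V'^2).
\]
Now $\int V'\,dy=0$, and $\int V'\phi_N'\,dy=0$ because a real function is orthogonal to its conjugate. Also $\mathcal E(W)\le C$. By Lemma \ref{laplace}, $\log\E_\mu e^{\pm\mathcal S}\le C$, uniformly in $N$.

Let $\mu^t=(\iota_t)_*\mu$. Since $\iota_t$ preserves $m^{(0,N)}$, the relative entropy is
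\[
\mathsf H(t):=\Ent(\mu^t\mid\mu)=\E_\mu\big[\Sigma(V)-\Sigma(V)\circ\iota_t\big].
\]
Hence $\mathsf H'(t)=-\E_{\mu^t}\mathcal S$, and the entropy inequality gives $|\mathsf H'|\le\mathsf H+C$. By Gronwall's lemma, $\mathsf H(t)\le C$ for $|t|\le2\pi$, which covers a full period.

Let $\bar\mu$ be the average of $\mu^t$ over $t\in[0,2\pi]$. By convexity, $\Ent(\mu\mid\bar\mu)\le\sup_t\mathsf H(-t)\le C$. Under $\bar\mu$, the entry $X_{11}$ is standard Cauchy, because $\iota_t$ sends $\cot\alpha$ to $\cot(\alpha+t)$. So the laws of $X_{11}$ under $\mu_N$ have bounded entropy relative to the Cauchy law. They are therefore tight, with absolutely continuous limit points.

Lemma \ref{tight} now provides the subsequence and $m$, and each $\iota_t$ is continuous $m$-almost everywhere. Relative entropy decreases under projection to corners and is lower semicontinuous. Hence $\Ent((\iota_t)_*m\mid m)\le C$ on every corner, and so on $H$. This proves (a).

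(b) If $x$ is an eigenvalue of $X/N$, the corresponding point of $\T_N$ is $N\arctan(1/(Nx))$. So for $W\in C_c^\infty(\R)$, the sum $\Sigma(W)$ converges in law to $\sum W(y_\ell)$.

For an integer $r\ge2$, choose $\mathbf 1_{[0,r]}\le W_r\le\mathbf 1_{[-1,r+1]}$ with first and second derivatives bounded uniformly in $r$. The $k$-th Fourier coefficient of $W_r$ is at most $C\min(r/N,1/k,N/k^2)$ in modulus, so $\mathcal E(W_r)\le C\log r$. Apply Lemma \ref{laplace} to $\pm W_r$ and let $N\to\infty$. By Fatou's lemma,
\[
\E_m\exp\Big|\sum_\ell W_r(y_\ell)-\frac r\pi-\phi(r)\Big|\le r^C .
\]
Markov's inequality, the Borel-Cantelli lemma and the monotonicity of $\cN$ give \eqref{count} as $r\to+\infty$. Negative $r$ are treated in the same way.

(c) Normalize $V(0)=0$. Under $\mu_N$ the points $\theta_j$ are determinantal, with kernel $e^{(V(y)+V(y'))/2}k_N(y,y')$. Here $k_N$ is the reproducing kernel of the span of $e^{2iky/N}$, $0\le k<N$, in $L^2(\T_N,e^Vdy)$.

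Let $p$ be a unit vector of this span, and let $P$ denote Poisson extension to $\C_+$. Since $|p|^2e^{P[V]}$ is bounded and subharmonic,
\[
|p(z)|^2e^{P[V](z)}\le P[|p|^2e^V](z)\le C(1+1/\Im z).
\]
As $|V(y)|\le C|y|^{1/2}$, the functions $P[V]$ are uniformly bounded on bounded sets. The same estimate applies to $e^{2i(N-1)z/N}\,\overline{p(\bar z)}$. Hence $|p(z)|\le C_R|\Im z|^{-1/2}$ for $|z|\le R$, in both half-planes. Averaging over unit discs shows that $p$ is locally bounded, uniformly in $p$ and $N$.

By Montel's theorem and the equicontinuity of the $V_N$, the kernels converge locally uniformly along a further subsequence. The limit is a correlation kernel for $\cY$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
We may change $\phi$ by a bounded function. First convolve $\phi$ with a smooth compactly supported probability density. Then multiply $\phi'$ by a smooth cutoff that vanishes on a long interval and equals $1$ near infinity. In this way we arrange that $\phi$ is smooth, that $\phi(0)=0$, and that $\|\phi'\|_2+\|\phi''\|_2$ is as small as we wish.

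Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put $\phi_N(y)=\phi(y)\chi(y/N)$ on $\T_N$. Since $|\phi(y)|\le|y|^{1/2}\|\phi'\|_2$, these functions satisfy the hypotheses of Proposition \ref{construct}. This gives the required measure, and \eqref{count} for the original $\phi$. Formula \eqref{pv} follows from \eqref{count} as in the last part of the proof of Theorem \ref{main}.

Finally, let $\varrho(\varepsilon)=o(\sqrt\varepsilon)$. Choose $R_j$ with $R_{j+1}>2R_j$, growing so fast that
\[
|\varrho(1/R_j)|+\frac{\log R_j}{R_j}\le j^{-2}R_j^{-1/2}.
\]
Take $\phi'=\sum_jj^{-1}R_j^{-1/2}\mathbf 1_{[R_j,2R_j]}\in L^2$. At $\varepsilon=1/R_j$, the integral in \eqref{pv} is at least $j^{-1}R_j^{-1/2}\log2$. So the left side of \eqref{pv} is not $O(\varrho(\varepsilon))$. \qed

\subsection{Proof of Theorem \ref{HPthm}}
(1) The function $\mathcal G(\omega)=|E_\omega(-ic)^s|^2$ is continuous and positive on $\Omega$. Let $N>c$ and $\alpha=(N-c)/(N+c)$. For an eigenvalue $\lambda=\cot(\theta/N)$ of $X$,
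\[
\frac{1+ic\lambda/N}{1+i\lambda}=\frac{1+c/N}2\,\big(1-\alpha e^{2i\theta/N}\big).
\]
By \eqref{HP}, it follows that $\mathcal G(\rN)\,m^{(s,N)}=Z_N\mu_N$ for a constant $Z_N>0$, where $\mu_N$ is the measure of Proposition \ref{construct} for
\[
V_N=2\Re\big[s\log(1-\alpha e^{2iy/N})\big],\qquad \phi_N=\frac1\pi\Im\big[s\log(1-\alpha e^{2iy/N})\big].
\]
The Fourier coefficients of $\phi_N$ have modulus $|s|\alpha^{|k|}/(2\pi|k|)$ for $k\ne0$, and $\alpha\le e^{-2c/N}$. Hence
\[
\|\phi_N'\|_2^2\le C|s|^2/c,\qquad \|\phi_N''\|_2^2\le C|s|^2/c^3 .
\]
Also $\phi_N'\to\phi'=\frac1\pi\Im\frac s{y+ic}$ locally uniformly. So for large $c$ the proposition applies, with $\phi(r)=O(\log|r|)$. Let $m$ be the limit that it provides, with spectral measure $\M$.

Fix $n$ so large that $m^{(s,n)}$ is defined, and let $\psi\in C_c(\Omega\times H(n))$. The measure $m^{(s,n)}$ is finite on compact sets. By (F2) and dominated convergence,
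\[
Z_N\int\psi(\rN,X_n)\,d\mu_N\longrightarrow\int\psi(\omega,X_n)\,\mathcal G(\omega)\,dm^{(s)} .
\]
Along the subsequence, the integral on the left tends to $\int\psi(\omega,X_n)\,dm$. Choosing $\psi\ge0$ so that both limits are positive, we see that $Z_N\to Z\in(0,\infty)$. Therefore $\mathcal G\,\M^{(s)}=Z\,\M$. Assertion (1) now follows from parts (b) and (c) of the proposition, together with the derivation of \eqref{pv} from \eqref{count}.

(2) Let $R=16^j$, and divide $(R,2R]$ into $R^{3/4}$ intervals of length $R^{1/4}$. The number of points of the sine process in each interval is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Its mean is $R^{1/4}/\pi$, and its variance is $\sigma^2\sim(4\pi^2)^{-1}\log R$ \cite{CL}.

Kolmogorov's lower bound \cite[Thm.~5.2.2]{St} states that such a sum exceeds its mean by $t$ with probability at least $e^{-t^2/\sigma^2}$, provided that $C\sigma\le t\le\sigma^2/C$. So for a small $c>0$ and large $R$, each interval has an excess of at least $c\log R$ points with probability at least $R^{-1/4}$.

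These are increasing events that depend on disjoint intervals, so they are negatively correlated \cite{Ly}. By Chebyshev's inequality and the Borel-Cantelli lemma, almost surely at least $R^{1/2}/2$ of them occur for all large $j$.

Suppose that \eqref{count} held with error $o(\log|r|)$. For large $j$, the function $\phi$ would increase by at least $1$ across each of these intervals. Each of them would contribute at least $R^{-1/4}$ to $\int|\phi'|^2$. Thus $\|\phi'\|_2^2\ge R^{1/4}/2$ for all large $j$, which is impossible. \qed

\end{document}
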